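\documentclass[preprint,aps]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Bounding SU(6) mixing with valence quark distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
SU(6) breaking in the valence quark distributions is often attributed to an admixture of 70-plet states in the nucleon. Mixing angles as different as $|\theta|=0.04$ and $0.23$ have been found compatible with the spin asymmetries. I treat this mixing to all orders, at all $x$ and for arbitrary $S$-wave orbital wavefunctions, and obtain necessary and sufficient conditions on the four spin dependent distributions. For covariant three quark states I prove the optimal inequality $D^2\le\sin^2\theta\,(W-\sin^2\theta)$, valid for $\sin^2\theta\le W/3$, where $D$ and $W$ are low moments of the distributions. Published fits then require $|\theta|\gtrsim0.12$ from a scale independent ratio alone, and $|\theta|\ge0.21\pm0.03$ if $W$ is evolved at leading order. The angle calculated in the cloudy bag model is too small, and explicit $N\pi$ and $\Delta\pi$ components do not make up the difference.
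\end{abstract}

\maketitle

\section{Introduction}

How far from SU(6) symmetry must the nucleon be, if its wavefunction is to produce the observed valence quark distributions? Le Yaouanc {\em et al.} \cite{LeY} attributed the fall of $d/u$ to mixing with a 70-plet, and Isgur \cite{Isgur} derived the resulting spin asymmetries at first order, with a hyperfine mixing angle $\theta\approx-0.23$. Signal \cite{Signal} found $\theta\approx-0.04$ from pion loops and gluon exchange in the cloudy bag model, and showed that both angles describe $A_1^p$ and $A_1^n$ reasonably well for $0.3<x<0.7$. That calculation keeps one 70-plet state, is first order in $\theta$, and uses a non-relativistic projection which fails at larger $x$.

Other work has tested particular wavefunctions. Pasquini, Traini and Boffi \cite{PTB} found that a hyperfine model fails for $F_2^n/F_2^p$, and Giannini {\em et al.} \cite{GSVV} that several constituent models miss the ratio of $d$ and $u$ momentum fractions. Recent studies of diquark correlations \cite{Yu} and of spin entanglement \cite{Qian} also start from specific dynamics. The closest general analysis is Franklin's \cite{Franklin}, which constrains the distributions of an arbitrary spin $\frac12$ three quark state but does not relate them to the size of the mixing. I know of no earlier lower bound on $\theta$ that holds for all wavefunctions.

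In this paper I derive such bounds. I firstly determine exactly which distributions a given mixing angle can produce. I then obtain a stronger, optimal bound for covariant three quark states, and extend the argument to an explicit pion cloud. Finally I compare with data, which separate the two angles.

\section{SU(6) mixing to all orders}

\subsection{Wavefunction}

The isospin $\frac12$ states of $uud$ are spanned by $\phi_{MS}=(2uud-udu-duu)/\sqrt6$ and $\phi_{MA}=(udu-duu)/\sqrt2$, and the spin states $\chi_{MS},\chi_{MA}$ are defined in the same way. Let $A_i$ exchange the isospins of the two quarks other than $i$. In this basis
\begin{equation}
A_i=\bm n_i\cdot\bm\alpha ,
\end{equation}
where $\bm\alpha=(\alpha_z,\alpha_x)$ are Pauli matrices and the $\bm n_i$ are coplanar unit vectors at $120^\circ$, with $A_3=\alpha_z$. The projector onto quark $i$ being a $d$ has matrix $(1+A_i)/3$. Similarly $\sigma_z$ of quark $i$ has matrix $(1-2B_i)/3$, where $B_i$ exchanges the other two spins. Both statements are immediate for $i=3$, and follow for the other quarks by permutation.

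Any superposition of $L=0$ states of the 56 and the 70, with any number of radial excitations, has the form
\begin{align}
|p\uparrow\rangle={}&\frac{\cos\theta}{\sqrt2}(\phi_{MA}\chi_{MA}+\phi_{MS}\chi_{MS})\,\psi_S\nonumber\\
&+\frac{\sin\theta}{2}\big[(\phi_{MA}\chi_{MA}-\phi_{MS}\chi_{MS})\,\psi_{MS}
+(\phi_{MA}\chi_{MS}+\phi_{MS}\chi_{MA})\,\psi_{MA}\big],
\label{wf}
\end{align}
with orthonormal orbital functions $\psi_S,\psi_{MS},\psi_{MA}$. The sign of $\theta$ can be absorbed in these functions, so I take $\theta\ge0$ and write $P=\sin^2\theta$. Collecting terms,
\begin{equation}
|p\uparrow\rangle=\phi_{MA}\chi_{MA}\,\xi_0+\phi_{MS}\chi_{MS}\,\xi_1+(\phi_{MA}\chi_{MS}+\phi_{MS}\chi_{MA})\,\xi_2 ,
\end{equation}
where $\xi_{0,1}=(\sqrt2\cos\theta\,\psi_S\pm\sin\theta\,\psi_{MS})/2$ and $\xi_2=\frac12\sin\theta\,\psi_{MA}$. Hence
\begin{equation}
\|\xi_0\|^2=\|\xi_1\|^2=\tfrac12-\tfrac14P,\qquad \|\xi_2\|^2=\tfrac14P,\qquad \|\xi_0-\xi_1\|^2=P .
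\label{norms}
\end{equation}

\subsection{Valence distributions}

Models differ in how they pass from a wavefunction to a distribution in $x$. I call a {\em prescription} any pair of positive operators $K_\pm(x)$ on the orbital space, independent of spin and flavour and symmetric in the spectators, with
\begin{equation}
\int dx\,[K_+(x)+K_-(x)]\le1 .
\label{povm}
\end{equation}
Here $K_+$ ($K_-$) gives the density for finding quark 3 at $x$ with helicity equal (opposite) to its rest frame spin. The prescription is {\em normalised} if equality holds.

In light-front models $K_\pm$ is $\delta(x-x_3)$ times the Melosh non-flip or flip probability \cite{Boffi}, which is valid at every $x$. The bag model expression used in \cite{Signal} is a sum of squared amplitudes, and so is positive when the spectator mass does not depend on spin. If an approximation overcounts quarks, so that the 1 in (\ref{povm}) becomes $\mathcal N$, the bounds of section III hold with $P$ replaced by $\mathcal NP$. The method of Close and Thomas \cite{CT} is not a prescription in this sense, since its spin dependent spectator mass breaks SU(6) in $K$ itself.

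Define the six non-negative functions
\begin{equation}
v_0^\pm=\langle\xi_0|K_\pm|\xi_0\rangle,\qquad v_1^\pm=\langle\xi_1|K_\pm|\xi_1\rangle,\qquad z^\pm=\langle\xi_2|K_\pm|\xi_2\rangle ,
\end{equation}
and write $v_0=v_0^++v_0^-$, $\Delta v_0=v_0^+-v_0^-$, and so on. As $A_3$ and $B_3$ are diagonal there are no cross terms, and the valence distributions are exactly
\begin{align}
u&=3v_0+v_1+4z, & \Delta u&=3\Delta v_0-\tfrac13\Delta v_1,\nonumber\\
d&=2v_1+2z, & \Delta d&=-\tfrac23\Delta v_1+2\Delta z .
\label{dist}
\end{align}
Dropping $z$, which is of order $\theta^2$, and taking a common spin flip probability gives the relations of \cite{Isgur}. Without spin flips one has Franklin's relation $u^\downarrow=d^\uparrow$ \cite{Franklin}.

\subsection{Necessary and sufficient conditions}

Since $K_\pm(x)$ is positive, $\langle\xi|K_\pm|\xi\rangle^{1/2}$ obeys the triangle inequality. Therefore
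\[
\big(\sqrt{v_0^\pm}-\sqrt{v_1^\pm}\,\big)^2\le\langle\xi_0-\xi_1|K_\pm|\xi_0-\xi_1\rangle .
\]
Summing, integrating, and using (\ref{norms}) and (\ref{povm}) gives
\begin{equation}
H\equiv\sum_\pm\int dx\,\Big(\sqrt{v_0^\pm}-\sqrt{v_1^\pm}\Big)^2\le P,\qquad \int z\,dx\le\tfrac14P .
\label{H}
\end{equation}
The first inequality is of the type familiar from the statistical distance between quantum states \cite{Wootters}. For a normalised prescription we also have
\begin{equation}
\int v_0\,dx=\int v_1\,dx=\tfrac12-\tfrac14P,\qquad\int z\,dx=\tfrac14P .
\label{N}
\end{equation}

There are no further conditions. Let $0<P<\frac23$, and take any six non-negative functions obeying (\ref{H}) and (\ref{N}). Then
\[
I\equiv\sum_\pm\int dx\,\sqrt{v_0^\pm v_1^\pm}=\tfrac12\big(1-\tfrac12P-H\big)\ge\tfrac12-\tfrac34P=\langle\xi_0|\xi_1\rangle>0 ,
\]
so $\eta=\langle\xi_0|\xi_1\rangle/I$ lies in $(0,1]$. On the span of $\xi_0,\xi_1,\xi_2$ define $K_\pm$ to have diagonal elements $v_0^\pm,v_1^\pm,z^\pm$, with $\langle\xi_0|K_\pm|\xi_1\rangle=\eta\sqrt{v_0^\pm v_1^\pm}$ and no elements joining $\xi_2$ to the others. On the orthogonal complement let $K_-=0$ and let $K_+$ be any normalised density times the identity. These operators are positive and symmetric in the spectators. Their sum integrates to the identity, because it reproduces all the inner products of the $\xi$'s.

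Thus, {\em for $0<P<\frac23$, four distributions arise from a state (\ref{wf}) and a normalised prescription if and only if they have the form (\ref{dist}) with non-negative functions obeying (\ref{H}) and (\ref{N}).}

I note that these conditions give $H\le4\int z\,dx$. This makes quantitative Isgur's objection \cite{Isgur} that the Pauli principle restricts wavefunctions with different singlet and triplet distributions. Such a difference must be accompanied by spectator pairs of odd orbital symmetry.

\section{Bounds on the mixing angle}

\subsection{Unpolarised distributions}

From (\ref{dist}), $(2u-d)/6=v_0+z$ and $d/2=v_1+z$. By the Cauchy--Schwarz inequality,
\[
\big(\sqrt{v_0}-\sqrt{v_1}\big)^2\le\sum_\pm\big(\sqrt{v_0^\pm}-\sqrt{v_1^\pm}\,\big)^2 .
\]
Adding $z\ge0$ under both roots on the left can only reduce their difference. Hence
\begin{equation}
\sin^2\theta\ \ge\ \frac16\int dx\,\Big(\sqrt{2u-d}-\sqrt{3d}\Big)^2\ \ge\ \frac16\int dx\,\frac{(u-2d)^2}{u+d},
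\label{unpol}
\end{equation}
where the last step uses $(\sqrt a+\sqrt b)^2\le2(a+b)$. The integrands are non-negative, so any window in $x$ gives a bound.

The first inequality is sharp. Choose $v_0^-=v_1^-=0$ and $H=P$, and place $z$ on an interval where $v_0=v_1$. The construction above then gives equality.

Let $M_n=\int x^n(u+d)\,dx$, and suppose the quark number sum rules hold. Then $\langle x\rangle_u-2\langle x\rangle_d=\int(x-\frac13M_1)(u-2d)\,dx$, and Cauchy--Schwarz turns (\ref{unpol}) into
\begin{equation}
\sin^2\theta\ge\frac{(\langle x\rangle_u-2\langle x\rangle_d)^2}{6M_2-2M_1^2}.
\label{mom}
\end{equation}

\subsection{Spin dependent distributions}

Equation (\ref{dist}) also gives
\begin{align}
a&\equiv\tfrac1{12}(2u-d-2\Delta u+\Delta d)=v_0^-+\tfrac23z^++\tfrac13z^-,\nonumber\\
b&\equiv\tfrac14(d+3\Delta d)=v_1^-+2z^+-z^- .
\end{align}
For $0\le t<1$ we have the identity
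\[
\frac{t}{1-t}(p-q)^2-(tp^2-q^2)=\frac{(tp-q)^2}{1-t}\ge0 .
\]
Taking $p^2=v_0^-$ and $q^2=v_1^-$ gives
\[
ta-b\le\frac{t}{1-t}\Big(\sqrt{v_0^-}-\sqrt{v_1^-}\Big)^2+\Big(1+\frac t3\Big)z .
\]
Integrating with (\ref{H}), and writing $[\,\cdot\,]_+$ for the positive part, I obtain
\begin{equation}
\sin^2\theta\ge\frac{1-t}{3+10t-t^2}\int dx\,\big[t(2u-d-2\Delta u+\Delta d)-3(d+3\Delta d)\big]_+ .
\label{pol}
\end{equation}
If the valence quarks carry the axial charges $g_A=\int(\Delta u-\Delta d)\,dx$ and $a_8=\int(\Delta u+\Delta d)\,dx$, the choice $t=\frac13$ and the number sum rules give
\begin{equation}
\sin^2\theta\ge\tfrac1{14}(6g_A-7a_8-3).
\label{axial}
\end{equation}

In addition $3|\Delta d|\le2v_1+6z=d+4z$, so that
\begin{equation}
\int dx\,\big[\,3|\Delta d|-d\,\big]_+\le\sin^2\theta .
\label{dd}
\end{equation}
Franklin \cite{Franklin} argued that $-\frac13\le\Delta d/d\le0$ for a nodeless wavefunction without spin flips. Equation (\ref{dd}) needs neither assumption. It constrains the asymmetries directly, since $\Delta d/d=(4RA_1^n-A_1^p)/(4R-1)$ in the valence region, with $R=F_2^n/F_2^p$.

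\subsection{Evolution}

At leading order, evolution to a higher scale convolutes all four valence distributions with the same positive kernel of unit integral \cite{BST}. Convoluting $K_\pm$ with this kernel gives another prescription. All the bounds of this section therefore apply directly to distributions at experimental scales, without knowledge of the model scale. The same is true if the constituent quarks have an internal structure described by such a kernel.

\section{Mixing in covariant quark models}

A realistic prescription is not arbitrary, and relativistic kinematics gives a stronger result. I now take three quarks of equal mass $m$ in the Bakamjian--Thomas form of light-front dynamics \cite{KP}, as used in \cite{PTB,Boffi}. The rest frame momenta obey $\sum_i\bm k_i=0$, and
\begin{equation}
x_i=\frac{E_i+k_{iz}}{\mathcal M},\qquad E_i=\sqrt{m^2+\bm k_i^2},\qquad\mathcal M=\sum_iE_i .
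\end{equation}
The state is any one with $I=J=\frac12$ that obeys the Pauli principle. It may contain $P$ and $D$ waves, quark spin $\frac32$, and the 20-plet. Melosh rotations are unitary on the spins and drop out of $u$ and $d$.

Let $\Pi$ project onto the 56, and define $P=\sin^2\theta=1-\langle\Pi\rangle$. I assume $\theta\le\pi/4$, since otherwise the mixing is already large. Here $M_1=1$, and the two moments of interest are
\begin{equation}
D=\frac{\langle x\rangle_u-2\langle x\rangle_d}{\langle x\rangle_u+\langle x\rangle_d},\qquad W=3M_2-1 .
\end{equation}

\subsection{Flavour correlations}

Average over the proton spin. Let $\bm r$ be the expectation value of $\bm\alpha$ at fixed quark momenta, with length $r$, and let a bar denote the average over momenta. Quark $i$ is a $d$ with probability $(1+\bm n_i\cdot\bm r)/3$, so
\begin{equation}
D=-\overline{\bm r\cdot\textstyle\sum_ix_i\bm n_i}.
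\label{Dx}
\end{equation}

A non-zero $\bm r$ requires probability outside the 56. Let $C=\bm r\cdot\bm\alpha/r$, so that $C^2=1$. The combination $\phi_{MA}\chi_{MA}+\phi_{MS}\chi_{MS}$ has $\langle\bm\alpha\rangle=0$, so $\Pi C\Pi=0$ and the projector $C\Pi C$ is orthogonal to $\Pi$. The operator $\Gamma=\Pi-C\Pi C$ then anticommutes with $C$ and has $\Gamma^2\le1$. It follows that $(C\cos\gamma+\Gamma\sin\gamma)^2\le1$ for every $\gamma$, and hence that $r^2+\langle\Gamma\rangle^2\le1$ at fixed momenta. As $\langle\Gamma\rangle\ge2\langle\Pi\rangle-1$, averaging gives
\begin{equation}
P\ge\overline{c(r)},\qquad c(r)=\tfrac12\big(1-\sqrt{1-r^2}\big).
\label{cost}
\end{equation}
This is a version of the two-qubit bound on the overlap with a maximally entangled state \cite{VV}. By concavity, $\cos2\theta\le(1-\overline{r^2})^{1/2}$, or
\begin{equation}
\overline{r^2}\le\sin^22\theta .
\label{r2}
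\end{equation}

For real numbers $c_i$,
\begin{equation}
\Big|\sum_ic_i\bm n_i\Big|^2=\frac32\sum_ic_i^2-\frac12\Big(\sum_ic_i\Big)^2 .
\label{id}
\end{equation}
The mean square of $\sum_i x_i\bm n_i$ is therefore $W/2$, and (\ref{Dx}) and (\ref{r2}) give
\begin{equation}
\sin^22\theta\ge2D^2/W .
\label{LF}
\end{equation}
Rotational invariance has not yet been used, so (\ref{LF}) holds for any normalised three quark light-front wavefunction of isospin $\frac12$.

\subsection{Rotational invariance}

For $J=\frac12$, both $\bm r$ and the spin averaged momentum density are unchanged by a common rotation of the $\bm k_i$. Put
\[
\epsilon_i=E_i/\mathcal M,\qquad p_i=|\bm k_i|/\mathcal M,\qquad\mu=m/\mathcal M,\qquad\bm Y=\sum_i\epsilon_i\bm n_i,\qquad Y=|\bm Y| .
\]
Averaging over orientations replaces $x_i$ by $\epsilon_i$, and $x_i^2$ by $\epsilon_i^2+\frac13p_i^2$. With (\ref{id}) this gives
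\begin{equation}
D=-\overline{\bm r\cdot\bm Y},\qquad W=\overline w,\qquad w=2Y^2+\sum_ip_i^2=\frac{1+8Y^2}{3}-3\mu^2 .
\label{DW}
\end{equation}

Momentum conservation implies $E_3\le E_1+E_2$, and likewise for the other quarks. So $\epsilon_i\le\frac12$, $\sum_i\epsilon_i^2\le\frac12$, and by (\ref{id}) $Y\le\frac12$. In particular $W\le1$. Using $D^2\le\overline{r^2}\;\overline{Y^2}$ and (\ref{r2}), I obtain the two bounds
\begin{equation}
\sin2\theta\ge2|D|
\label{simple}
\end{equation}
and
\begin{equation}
\sin^22\theta\ge\frac{8D^2}{3W-1+9\overline{\mu^2}} .
\label{mass}
\end{equation}

To eliminate the quark mass I need a lower bound on $w$ in terms of $Y$. The $p_i$ are the sides of a triangle, so Heron's formula gives $\sum p_i^4\le\frac12(\sum p_i^2)^2$. By (\ref{id}), $|\sum p_i^2\bm n_i|\le\frac12\sum p_i^2$. The numbers $\delta_i=\epsilon_i-\frac13$ sum to zero, so $\sum\delta_i^4=\frac12(\sum\delta_i^2)^2$ and $|\sum\delta_i^2\bm n_i|=\frac12\sum\delta_i^2=\frac13Y^2$. Since $p_i^2=\epsilon_i^2-\mu^2$ and $\sum\bm n_i=0$,
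\[
\sum_ip_i^2\bm n_i=\tfrac23\bm Y+\sum_i\delta_i^2\bm n_i .
\]
Therefore $\sum p_i^2\ge\frac43Y-\frac23Y^2$, and
\begin{equation}
w\ge h\equiv\tfrac43Y(1+Y).
\label{wh}
\end{equation}

\subsection{The optimal bound}

Let $0<\nu\le1$ and $\lambda=2\sqrt{\nu(1+\nu)}$. Expanding both sides shows that
\begin{equation}
(1+2\nu h)^2-(1+4\lambda^2Y^2)=\tfrac{16}9\,\nu\,Y(1-2Y)\big[3-\nu Y(5+2Y)\big],
\end{equation}
which is non-negative for $0\le Y\le\frac12$. By Cauchy--Schwarz and (\ref{wh}),
\[
2\lambda rY+\sqrt{1-r^2}\le\sqrt{1+4\lambda^2Y^2}\le1+2\nu w ,
\]
that is, $c(r)\ge\lambda rY-\nu w$. Averaging with (\ref{cost}) and (\ref{DW}) gives
\begin{equation}
P\ge\lambda|D|-\nu W .
\end{equation}
If $0<P\le W/3$ we may choose $\nu=P/(W-2P)$, for which $\lambda=2\sqrt{P(W-P)}/(W-2P)$. The case $P=0$ follows from (\ref{simple}). The result is
\begin{equation}
\boxed{\ D^2\le\sin^2\theta\,\big(W-\sin^2\theta\big)\qquad\text{whenever }\sin^2\theta\le W/3 .\ }
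\label{main}
\end{equation}

This cannot be improved. Let $\Phi$ be the normalised SU(6) spin-flavour state, and let $\psi$ and $0\le r_0\le1$ be rotationally invariant, permutation symmetric functions of the momenta. Consider
\begin{equation}
\Psi=\Big(1-\frac{r_0}{Y}\sum_i\epsilon_iA_i\Big)^{1/2}\Phi\,\psi .
\label{ext}
\end{equation}
The operator in brackets is invariant under permutations, rotations and isospin, so $\Psi$ is an allowed proton state. In $\Phi$, the expectation value of a function of $\bm\alpha$ is half its trace. Hence $\Psi$ has momentum density $|\psi|^2$ and $\bm r=-r_0\bm Y/Y$. Its local 56 probability is $\frac14(\sqrt{1+r_0}+\sqrt{1-r_0})^2=1-c(r_0)$, so (\ref{cost}) is an equality.

Now take $m>0$, and give $|\psi|^2$ weight $W$ near configurations $(\bm k,-\bm k,0)$ with $|\bm k|\gg m$, where $Y\to\frac12$ and $w\to1$. Choose $r_0=2\sqrt{P(W-P)}/W$ there. Put the remaining weight at $|\bm k_i|\ll m$, where $w\to0$, with $r_0=0$. In the limit, the probability outside the 56 is $Wc(r_0)=P$ and $D=Wr_0/2=\sqrt{P(W-P)}$. So equality in (\ref{main}) is approached arbitrarily closely. Taking $W=1$ shows that (\ref{simple}) is optimal when only $D$ is known.

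\section{Explicit Pion Cloud}

The calculation of \cite{Signal} omits scattering from the $N\pi$ and $\Delta\pi$ components themselves. One might hope that these supply part of $D$. I examine this in the usual convolution model \cite{HSS}, leaving the splitting functions arbitrary.

Let $f_N(y),f_\Delta(y)\ge0$ be the probability densities for the two components, where $y$ is the pion momentum fraction, and let $Z=1-\int(f_N+f_\Delta)\,dy\ge0$. At the model scale each bare hadron consists of its valence constituents. The bare nucleon is any state of section IV, with asymmetry $D_0$.

Per unit hadron momentum, $\langle x\rangle_{u_v}-2\langle x\rangle_{d_v}$ takes the following values:
\begin{itemize}
\item $D_0$ and $-1-D_0$ for $p$ and $n$;
\item $1$, $0$ and $-1$ for $\Delta^{++}$, $\Delta^+$ and $\Delta^0$;
\item $\pm\frac32$ for $\pi^\pm$, and $0$ for $\pi^0$.
\end{itemize}
The isospin weights are $\frac13,\frac23$ for $p\pi^0,n\pi^+$, and $\frac12,\frac13,\frac16$ for $\Delta^{++}\pi^-,\Delta^+\pi^0,\Delta^0\pi^+$. Summing, with $F=2f_N-f_\Delta$,
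\begin{equation}
M_1D=\zeta D_0+\int dy\,F(y)\Big(\frac{5y}6-\frac13\Big),
\end{equation}
where $\zeta=Z-\frac13\int(1-y)f_N\,dy$ and $M_1=Z+\int(1-y)(f_N+f_\Delta)\,dy$. Clearly $|\zeta|\le M_1\le1$.

The same $F$ controls the sea asymmetry:
\[
G_0\equiv\int(\bar d-\bar u)\,dx=\frac13\int F\,dy,\qquad G_1\equiv\int x(\bar d-\bar u)\,dx=\frac16\int yF\,dy .
\]
So $M_1D=\zeta D_0+5G_1-G_0$. For $G_0\ge0$, equation (\ref{simple}) applied to the bare nucleon gives
\begin{equation}
\tfrac12\sin2\theta\ge|D_0|\ge D+G_0-\frac{5G_1}{M_1}.
\label{cloud}
\end{equation}
The splitting functions have disappeared, and each term on the right is scale independent at leading order.

\section{Comparison with Data}

The numbers below are arithmetic on published fits, and no new fit is made. Errors on the fitted moments $\langle x\rangle$ are added in quadrature. They do not include the mismatch between higher order fits and leading order evolution.

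I firstly use the NNLO non-singlet fit of Bl\"umlein, B\"ottcher and Guffanti (BBG) \cite{BBG} at $Q^2=4$ GeV$^2$, which has the closed form
\begin{align}
xu_v&=0.253\,x^{0.291}(1-x)^{4.013}(1+6.227\sqrt x+35.629x),\nonumber\\
xd_v&=1.040\,x^{0.488}(1-x)^{5.878}(1-3.639\sqrt x+16.445x).
\end{align}
The prefactors follow from the number sum rules. Table \ref{t1} gives the first integrand of (\ref{unpol}) in the window studied in \cite{Signal}. Simpson's rule yields $\sin^2\theta\ge0.0047$ from this window alone, which is about three times $(0.04)^2$.

\begin{table}[h]
\begin{tabular}{|c|ccccc|}\hline
$x$ & 0.3 & 0.4 & 0.5 & 0.6 & 0.7\\\hline
$xu_v$ & 0.643 & 0.479 & 0.297 & 0.150 & 0.0566\\
$xd_v$ & 0.280 & 0.174 & 0.0838 & 0.0299 & 0.0070\\
$\frac16(\sqrt{2u_v-d_v}-\sqrt{3d_v})^2$ & 0.0042 & 0.0109 & 0.0152 & 0.0135 & 0.0078\\\hline
\end{tabular}
\caption{The BBG distributions and the integrand of (\ref{unpol}).}
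\label{t1}
\end{table}

The same fit has $\langle x\rangle_u=0.2986(29)$, $\langle x\rangle_d=0.1239(26)$ and $M_2=0.1186$, so $D=0.120(14)$. The ABMP16 global fit \cite{ABMP} has $\langle x\rangle_u=0.2911(24)$ and $\langle x\rangle_d=0.1100(31)$, so $D=0.177(18)$. Through next-to-leading order $u_v$ and $d_v$ evolve with one kernel, which makes $D$ scale independent. By (\ref{simple}), no covariant three quark state with $\theta=0.04$ can have $D$ above $0.04$.

The moment $W$ is needed at the model scale, where $M_1=1$. At leading order the anomalous dimensions of $M_2$ and $M_1$ are in the ratio $25/16$. The BBG moments then give
\[
W=3\,(0.1186)\,(0.4225)^{-25/16}-1=0.367 ,
\]
and (\ref{main}) requires $\sin^2\theta\ge0.045$. This step is less secure than the use of $D$, because the coupling is large at the model scale.

For the cloud, ABMP16 gives $\langle x\rangle_{u_v-d_v}=0.1811$ and $\langle x\rangle_{u+\bar u-d-\bar d}=0.1674$. Half their difference is $G_1=0.0069$, so $5G_1/M_1=0.085$. With $G_0=0.118\pm0.012$ \cite{E866}, the cloud terms in (\ref{cloud}) raise the required asymmetry by about $0.03$. Even with $G_0$ set to zero, the ABMP16 values require $|D_0|\ge0.09$.

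For (\ref{axial}) I take $g_A=1.270$ and $a_8=0.586\pm0.031$, as in \cite{BB}. This bound neglects the sea and the cloud in the axial charges, so I regard it only as a cross-check. Table \ref{t2} collects the results.

\begin{table}[h]
\begin{tabular}{|l|l|c|c|}\hline
Class of models & Input & Equation & Lower bound on $\theta$\\\hline
Any prescription & BBG, $0.3<x<0.7$ & (\ref{unpol}) & 0.068\\
Any prescription & BBG moments & (\ref{mom}) & 0.085(10)\\
Any prescription & $g_A$, $a_8$ & (\ref{axial}) & 0.19(4)\\
Three quark light-front & BBG $D$, $W$ & (\ref{LF}) & 0.14(2)\\
Covariant & BBG $D$ & (\ref{simple}) & 0.121(15)\\
Covariant & ABMP16 $D$ & (\ref{simple}) & 0.18(2)\\
Covariant & BBG $D$, $W$ & (\ref{main}) & 0.21(3)\\
Covariant with pion cloud & ABMP16, $G_0$ & (\ref{cloud}) & 0.22\\\hline
\end{tabular}
\caption{Lower bounds on the mixing angle. Entries without errors use central values.}
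\label{t2}
\end{table}

Every entry exceeds $0.04$. The hyperfine value $0.23$ is allowed, but lies close to the optimal bound, which is approached by the extreme momentum distribution described after (\ref{ext}). At the central BBG values, (\ref{mass}) permits $\theta=0.23$ only if the root mean square of $3m/\mathcal M$ is at least $0.70$.

I note also that a 2\% mixed symmetry admixture, of the size used to fit the neutron electric form factor \cite{JRC}, allows at most $D=0.083$ when $W=0.367$. The failures found for individual models in \cite{PTB,GSVV} are thus to be expected of any weakly mixed three quark state.

\section{Perturbative QCD}

The conditions (\ref{H}) and (\ref{N}) involve only integrals. For any small $\theta>0$, start from functions with $H=0$. Alter them on an interval of arbitrarily small weight next to $x=1$, and rescale to restore (\ref{N}). Then $H$ remains below $P$. So every set of endpoint ratios obtainable from (\ref{dist}) with six non-negative numbers can occur at arbitrarily small mixing. The limit $x\to1$ by itself gives no lower bound on $\theta$.

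Some limits are excluded at every angle. From (\ref{dist}), $4\Delta u+\Delta d\le12v_0+2v_1+2z\le4u-d$, so at all $x$
\begin{equation}
A_1^p\le\frac{4u-d}{4u+d}.
\end{equation}
The perturbative QCD limit \cite{FJ} has $d/u\to\frac15$ and $A_1^p\to1$, whereas this inequality allows at most $\frac{19}{21}$. That limit cannot come from $S$-wave mixing. This extends Franklin's endpoint argument \cite{Franklin} to arbitrary spin flip probabilities.

\section{Discussion and Conclusions}

In this paper I have replaced the first order, single state treatment of SU(6) mixing by exact conditions on the four valence distributions, valid at all $x$ and for any $S$-wave orbital wavefunctions. For covariant three quark states I have found the least mixing compatible with the moments $D$ and $W$, equation (\ref{main}), and shown that it is optimal.

These results separate the two cases left open in \cite{Signal}. An angle of $0.04$ can give acceptable spin asymmetries, but it cannot also give the unpolarised distributions in their denominators, even within $0.3<x<0.7$. In a covariant model it provides about one ninth of the probability required by $D$ alone, and about 4\% of that required by $D$ and $W$ together.

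The bounds apply to the total probability outside the 56, and I have not calculated that probability from a Hamiltonian. Pion exchange could still be responsible, if states beyond the single 70-plet kept in \cite{Signal} carry most of the mixing. The other way out is for SU(6) to be broken in degrees of freedom not included here, as with a spin dependent spectator mass \cite{CT}.

Two extensions would be useful. Higher moments should strengthen (\ref{main}), and may decide whether $\theta=0.23$ survives. Also, (\ref{pol}) and (\ref{dd}) could be evaluated on recent large $x$ polarised fits \cite{JAM}, which would give a bound from the spin dependent distributions in the valence region alone.

\end{document}
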